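# A short elementary proof that #SAT is tractable with a small strong backdoor to nested formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaspers and Szeider proved that SAT and #SAT are fixed-parameter tractable when parameterized by the size of a smallest strong backdoor set to Knuth's nested formulas. Their proof uses the Grid Minor Theorem and a case analysis of how a backdoor destroys obstructions. We replace both by one greedy procedure that cuts disjoint paths into shorter ones. Its analysis is a single double count. The proof works unchanged for backdoors to any bounded incidence treewidth.

## 1. Introduction

We consider CNF formulas $F$ in which no clause contains complementary literals. The *incidence graph* $\mathrm{inc}(F)$ joins each variable to the clauses in which it occurs. We write $n$ for its total number of vertices and edges, and $\#F$ for the number of satisfying assignments of $F$.

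For a partial assignment $\tau$, the formula $F[\tau]$ is obtained by deleting the satisfied clauses and the false literals. We regard it as a formula on all unassigned variables, so that
$$\#F=\#F[x=0]+\#F[x=1].$$
As in [2], clauses keep their identity, so $\mathrm{inc}(F[\tau])$ is an induced subgraph of $\mathrm{inc}(F)$. Section 5 covers the other convention, in which clauses that become equal are merged.

A formula is *nested* [3] if its variables can be linearly ordered so that no two clauses straddle each other. Here $c$ *straddles* $c'$ if some variable of $c'$ lies strictly between two variables of $c$. A set $B$ of variables is a *strong Nested-backdoor* if $F[\tau]$ is nested for every $\tau\in\{0,1\}^B$. Let $\mathrm{sb}_N(F)$ be the smallest size of such a set.

**Theorem 1** (Gaspers and Szeider [1, Theorem 2]). *SAT and #SAT are fixed-parameter tractable parameterized by $\mathrm{sb}_N(F)$.*

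The backdoor is not part of the input, and clause lengths are unrestricted.

Call $B$ a *$t$-backdoor* if $\mathrm{inc}(F[\tau])$ has treewidth at most $t$ for every $\tau\in\{0,1\}^B$. We prove the following more general statement.

**Theorem 2.** *There is an algorithm that, given $F$ and integers $k,t\ge1$, either computes $\#F$ or correctly reports that $F$ has no $t$-backdoor of size at most $k$. It runs in time $2^{O(2^k k^3(k+t)^2)}\,n^{O(1)}$.*

### Previous proofs

The proof in [1] finds a large grid minor and extracts many disjoint obstructions from it. It guesses how the backdoor kills these obstructions and builds an auxiliary multigraph on their common killers. It then applies one of three rules, the last of which needs a theorem on highly connected subgraphs of dense graphs.

Gaspers and Szeider [2] later proved Theorem 2, with a larger dependence on the parameters. That proof also starts from the Grid Minor Theorem, and it uses a more elaborate structure called an obstruction-template. To my knowledge, these are the only previous proofs of the full Theorem 1.

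Several later results are related.

- Fomin et al. [4] give a single-exponential algorithm for formulas of bounded clause length.
- Lokshtanov, Panolan and Ramanujan [5] detect *weak* backdoors in biclique-free formulas. Dreier et al. [6] do so in linear time for a larger class, by compressing protrusions. The SAT half of Theorem 1 can be deduced from the main theorem of [6], because formulas with a small strong backdoor exclude a biclique. That theorem does not cover counting.
- Bilyk et al. [7] detect strong $1$-backdoors exactly, without graph minors, and show that exact detection is W[1]-hard for $t\ge2$. Their algorithm does not cover nested formulas, whose incidence graphs need not be forests.

### What is new

The contribution is the proof, whose core is Lemma 6. Suppose that a backdoor is adjacent to half of the paths in a large family of disjoint paths. Then it contains a variable adjacent to many of them. If there are few such variables, we branch on them. If there are many, we use them to cut the paths into a *larger* family with the same property, and repeat.

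The first family comes directly from the step at which the textbook algorithm for tree decompositions gets stuck. The proof therefore needs no minors, obstructions, killers, auxiliary graphs or density theorems. It uses neither Bodlaender's algorithm nor Courcelle's theorem. For nested formulas, it switches to dynamic programming at width $O(k^42^k)$, whereas the threshold stated in [1] is doubly exponential in $k$.

Some ideas are inherited. The outer scheme, which finds either a tree decomposition or a small set meeting every backdoor, is that of [1, 2]. Cutting subgraphs into pieces according to their neighbours among candidate variables appears in [2]. The observation that deleting the neighbourhood of a backdoor leaves small treewidth is used in [4].

### Results used without proof

Theorems 1 and 2 rely only on the following three facts, all of which [1] also uses.

- **(A)** The incidence graph of a nested formula has treewidth at most $3$ [8].
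- **(B)** Given a tree decomposition of $\mathrm{inc}(F)$ of width $w$ with $O(n)$ nodes, one can compute $\#F$ in time $2^{O(w)}n^{O(1)}$ [9].
- **(C)** *Menger's theorem.* Given a graph on vertex set $V$, sets $A,A'\subseteq V$ and an integer $m$, one can find in polynomial time either $m$ disjoint $A$–$A'$ paths, or a cover $V=V_1\cup V_2$ with $A\subseteq V_1$, $A'\subseteq V_2$, $|V_1\cap V_2|<m$ and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$.

Throughout, "disjoint" means vertex-disjoint, and a path may consist of one vertex.

## 2. Two textbook lemmas

Both lemmas go back to Robertson and Seymour [10, 11]; see also [12, §10.5]. We include proofs for completeness.

Recall that in a tree decomposition, the nodes whose bags meet a given path $P$ form a subtree. We denote this subtree by $T_P$.

**Lemma 3.** *Let $W$ be a set of $3m$ vertices in a graph of treewidth at most $t$. There are disjoint $m$-element sets $A,A'\subseteq W$ and a set of at most $t+1$ vertices that meets every $A$–$A'$ path.*

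*Proof.* Take a rooted tree decomposition of width at most $t$. By duplicating bags, arrange that each node has at most two children and that each $w\in W$ has its own leaf whose bag contains $w$.

Let $s$ be a lowest node whose subtree contains at least $m$ of these $3m$ leaves. This subtree contains at most $2m$ of them. Choose $A$ among the vertices whose leaves lie in the subtree, and $A'$ among the others. For every $A$–$A'$ path $P$ we have $s\in T_P$, so the bag of $s$ meets $P$. ∎

Call a set $W$ of $3m$ vertices *linked* if any two disjoint $m$-element subsets of $W$ are joined by $m$ disjoint paths.

**Lemma 4.** *Given a graph $G$ of size $n$ and an integer $m\ge1$, one can find in time $2^{O(m)}n^{O(1)}$ either a linked set of $3m$ vertices or a tree decomposition of width less than $4m$ with $O(n)$ nodes.*

*Proof.* Given $W\subseteq V\subseteq V(G)$ with $|W|\le3m$, we recursively seek a decomposition of $G[V]$ whose root bag contains $W$. We start with $V=V(G)$ and $W=\emptyset$.

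If $|V|\le3m$, use a single bag. Otherwise enlarge $W$ within $V$ to size $3m$, and apply (C) in $G[V]$ to all pairs of disjoint $m$-element sets $A,A'\subseteq W$. If the paths always exist, stop and output the linked set $W$.

Otherwise some pair $A,A'$ yields sets $V_1,V_2$ as in (C). Put $X=V_1\cap V_2$ and $W_i=(W\cap V_i)\cup X$. Since $W_1\subseteq(W\setminus A')\cup X$, we have $|W_1|<3m$, and likewise $|W_2|<3m$. Recurse on $(V_1,W_1)$ and $(V_2,W_2)$. Join the two resulting roots to a new root with bag $W\cup X$, which has fewer than $4m$ vertices.

The two numbers $|V_i|-m+1$ are positive and have sum at most $|V|-m+1$. Hence there are $O(n)$ calls, each testing at most $3^{3m}$ pairs. ∎

## 3. Cutting paths

Fix $k,t\ge1$ and let $G=\mathrm{inc}(F)$. In Sections 3 and 4, *backdoor* means a $t$-backdoor of size at most $k$. Put
$$d=k+t+1,\qquad r=8kd,\qquad q=2^kdr,\qquad m=9kq.$$

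A variable *sees* a path of $G$ if it occurs in a clause on that path. A set of variables sees a path if one of its members does. Given a set $U$ of variables, a path is *$U$-rich* if more than $d$ members of $U$ see it.

**Lemma 5.** *Let $B$ be a backdoor and $U$ a set of $r$ variables. Consider a family of disjoint $U$-rich paths, each of which is a single clause or is not seen by $B$. This family has at most $q$ members.*

*Proof.* For $\tau\in\{0,1\}^B$, let $G_\tau$ be $G$ minus the clauses satisfied by $\tau$. This graph contains all the variables. Since $G_\tau-B=\mathrm{inc}(F[\tau])$, it has a rooted tree decomposition with bags of size at most $d$.

A path not seen by $B$ lies in every $G_\tau$. A single clause lies in some $G_\tau$, because $\tau$ can be chosen to falsify all its literals over $B$. It therefore suffices to show that each $G_\tau$ contains at most $dr$ disjoint $U$-rich paths.

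For a path $P$ in $G_\tau$, call the bag at the highest node of $T_P$ the *top bag* of $P$. Let $Y$ be the union of the top bags of the single vertices $u\in U$. Then $|Y|\le dr$.

Suppose that $P$ avoids $Y$ and that $u\in U$ sees $P$. The subtrees $T_u$ and $T_P$ intersect, so one of them contains the highest node of the other. Since $P$ avoids $Y$, the subtree $T_P$ does not contain the highest node of $T_u$. Hence $u$ belongs to the top bag of $P$. There are at most $d$ such $u$, so $P$ is not $U$-rich.

Thus every $U$-rich path in $G_\tau$ meets $Y$, which gives the bound. ∎

**Lemma 6.** *Given a family $\mathcal P$ of at least $m$ disjoint paths in $G$, one can compute in polynomial time a set of fewer than $r$ variables that meets every backdoor seeing at least half of the paths in $\mathcal P$.*

*Proof.* Let $p=|\mathcal P|$. The procedure is as follows.

1. Let $Z$ be the set of variables that see at least $p/(2k)$ paths of $\mathcal P$. If $|Z|<r$, return $Z$.
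2. Otherwise choose $U\subseteq Z$ with $|U|=r$. From each path of $\mathcal P$, repeatedly cut off the shortest initial segment that is $U$-rich, until the remainder is empty or not $U$-rich. Let $\mathcal P'$ be the family of all segments cut off, and let $p'=|\mathcal P'|$.
3. If $p'>p$, start again with $\mathcal P'$. Otherwise return $\emptyset$.

The number of disjoint paths grows in each round, so there are at most $n$ rounds.

If a backdoor sees at least $p/2$ paths, then one of its at most $k$ members sees at least $p/(2k)$ paths. So the answer in step 1 is correct for the current family. It remains to prove that, whenever step 2 is executed and $B$ is a backdoor,

$$p'>p\quad\text{and}\quad B\text{ sees at least half of the paths in }\mathcal P'.$$

A segment without its last vertex is seen by at most $d$ members of $U$. The whole segment is therefore seen by at most $2d$ members of $U$, unless its last vertex is a $U$-rich clause. By Lemma 5 there are at most $q$ such exceptional segments, and each is seen by at most $r$ members of $U$. Each of the $p$ remainders is seen by at most $d$ members of $U$.

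Counting the pairs $(u,P)\in U\times\mathcal P$ in which $u$ sees $P$ now gives
$$4dp\;=\;r\cdot\frac{p}{2k}\;\le\;2dp'+qr+dp.$$
Since $qr=8kqd<md\le dp$, we get $p'>p$.

By Lemma 5 again, $B$ sees all but at most $q$ of the segments. As $q\le m/2<p'/2$, it sees at least half of them. ∎

## 4. The algorithm

**Proposition 7.** *In time $2^{O(m)}n^{O(1)}$ one can find either a tree decomposition of $G$ of width less than $4m$ with $O(n)$ nodes, or a set $S$ of at most $27^m r$ variables that meets every backdoor.*

*Proof.* Apply Lemma 4, and suppose that it returns a linked set $W$. For each of the at most $3^{3m}$ pairs of disjoint $m$-element sets $A,A'\subseteq W$, find $m$ disjoint $A$–$A'$ paths and apply Lemma 6 to them. Let $S$ be the union of the sets returned.

Let $B$ be a backdoor. Obtain $H$ from $G$ by deleting all edges at every clause that contains a variable of $B$. Apart from isolated vertices, $H$ is a subgraph of $\mathrm{inc}(F[\tau])$ for any $\tau\in\{0,1\}^B$. So $H$ has treewidth at most $t$.

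Apply Lemma 3 to $H$ and $W$ to obtain a pair $A,A'$. Every path of $G$ not seen by $B$ is a path of $H$. Hence $B$ sees all but at most $t+1\le m/2$ of the $m$ disjoint paths found for this pair. By Lemma 6, $S$ meets $B$. ∎

**Proof of Theorem 2.** Keep $d,r,q,m$ fixed. For $0\le j\le k$, define $\mathrm{Count}(F,j)$ as follows.

1. Apply Proposition 7. If it gives a tree decomposition, return $\#F$ using (B).
2. Otherwise it gives a set $S$. If $j\ge1$, call $\mathrm{Count}(F[x=0],j-1)$ and $\mathrm{Count}(F[x=1],j-1)$ for each $x\in S$. If both calls succeed for some $x$, return the sum of their results.
3. In all other cases, fail.

By induction, every number returned equals $\#F$.

We also show by induction on $j$ that the call succeeds if $F$ has a backdoor $B$ with $|B|\le j$. If step 1 does not return, then $S$ contains some $x\in B$, and in particular $j\ge1$. The set $B\setminus\{x\}$ is a backdoor of size at most $j-1$ for both $F[x=0]$ and $F[x=1]$. So both calls for $x$ succeed.

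The recursion for $\mathrm{Count}(F,k)$ has depth at most $k$, and each call makes at most $2\cdot27^m r$ further calls. The total time is $2^{O(km)}n^{O(1)}$, where $km=72\cdot2^kk^3(k+t+1)^2$. ∎

**Proof of Theorem 1.** By (A), every strong Nested-backdoor is a $3$-backdoor. Run the algorithm of Theorem 2 with $t=3$ and $k=1,2,\dots$ until it returns $\#F$. This happens at the latest for $k=\max\{1,\mathrm{sb}_N(F)\}$, and for this $k$ the total time is $2^{O(k^52^k)}n^{O(1)}$. Finally, $F$ is satisfiable if and only if $\#F>0$. ∎

## 5. Complements

### Finding a backdoor

The same recursion also gives the approximation theorem of [1]. For this statement only, we treat bounded treewidth with Courcelle's theorem, as [1] does. We use it in the following form [13]: for a fixed monadic second-order (MSO) formula $\varphi(X)$, finding a smallest vertex set that satisfies $\varphi$ in a labelled graph is fixed-parameter tractable in the width of a given tree decomposition.

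**Corollary 8** ([1, Theorem 5]). *There is a fixed-parameter algorithm that, given $F$ and $k\ge1$, either finds a strong Nested-backdoor of size at most $2^k-1$ or correctly reports that $\mathrm{sb}_N(F)>k$.*

*Proof.* Let $G^+$ be $\mathrm{inc}(F)$, with its edges labelled by sign, together with one new vertex adjacent to all variables. The new vertex raises the width of a decomposition by at most one. A formula is nested if and only if its graph $G^+$ is planar [14].

Thus a set $B$ of variables is a strong Nested-backdoor if and only if the following holds for every $B'\subseteq B$: deleting from $G^+$ the set $B$, and all clauses with a positive edge to $B'$ or a negative edge to $B\setminus B'$, leaves a planar graph. Planarity is equivalent to having no $K_5$ or $K_{3,3}$ minor, so this is an MSO property of $B$.

Run the recursion of Section 4 with $t=3$ and two changes.

- In step 1, compute a smallest strong Nested-backdoor by [13]. Return it if its size is at most $j$, and fail otherwise.
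- In step 2, if the two calls for $x$ return sets $B_0$ and $B_1$, return $\{x\}\cup B_0\cup B_1$.

Assigning variables preserves nestedness, so every set returned is a strong Nested-backdoor. Its size is at most $2^j-1$, because $j\le2^j-1$ and $1+2(2^{j-1}-1)=2^j-1$. The same induction as before shows that the call succeeds whenever $\mathrm{sb}_N(F)\le j$. ∎

### Merging equal clauses

One may instead treat formulas as sets of clauses, so that clauses which become equal in $F[\tau]$ are merged. As [7] points out, this changes the notion of a backdoor. Theorem 1 and Corollary 8 hold under this convention too.

Let $B$ be a strong Nested-backdoor of size at most $k$ in this sense, and let $\tau\in\{0,1\}^B$. Each clause of the merged formula comes from at most $2^k$ clauses of $F$, since these differ only in which literals falsified by $\tau$ they contain. Take a decomposition of width at most $3$ for the merged formula, and replace each clause in each bag by the clauses it comes from. The new bags have size at most $4\cdot2^k$, so $B$ is a $2^{k+2}$-backdoor in our sense.

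We therefore use $t=2^{k+2}$ in place of $t=3$. Theorem 1 follows, with running time $2^{2^{O(k)}}n^{O(1)}$. In Corollary 8, we also merge equal clauses before each recursive call, and the planarity test keeps just one clause from each class of surviving clauses that agree outside $B$. This is still an MSO property, since we can quantify over a set of representatives.

## References

1. S. Gaspers and S. Szeider. Strong backdoors to nested satisfiability. SAT 2012. arXiv:1202.4331.
2. S. Gaspers and S. Szeider. Strong backdoors to bounded treewidth SAT. FOCS 2013. arXiv:1204.6233.
3. D. E. Knuth. Nested satisfiability. *Acta Informatica* 28 (1990), 1–6.
4. F. V. Fomin, D. Lokshtanov, N. Misra, M. S. Ramanujan and S. Saurabh. Solving $d$-SAT via backdoors to small treewidth. SODA 2015.
5. D. Lokshtanov, F. Panolan and M. S. Ramanujan. Backdoor sets on nowhere dense SAT. ICALP 2022, 91:1–91:20.
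6. J. Dreier, R. Ganian, M. Gründel, R. Sharma and S. Wietheger. Solving SAT via treewidth backdoors in linear time: beyond sparsity. arXiv:2610.18540, 2026.
7. O. Bilyk, A. Munduzbaev, R. Sharma and M. Siam. Strong backdoor to forests is FPT: tight linear-time FPT for essentially general SAT. arXiv:2611.12321, 2026.
8. T. Biedl and P. Henderson. Nested SAT graphs have treewidth three. Technical Report CS-2004-70, University of Waterloo, 2004.
9. M. Samer and S. Szeider. Algorithms for propositional model counting. *J. Discrete Algorithms* 8 (2010), 50–64.
10. N. Robertson and P. D. Seymour. Graph minors II. Algorithmic aspects of tree-width. *J. Algorithms* 7 (1986), 309–322.
11. N. Robertson and P. D. Seymour. Graph minors XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63 (1995), 65–110.
12. J. Kleinberg and É. Tardos. *Algorithm Design*. Addison-Wesley, 2006.
13. S. Arnborg, J. Lagergren and D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12 (1991), 308–340.
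14. J. Kratochvíl and M. Křivánek. Satisfiability of co-nested formulas. *Acta Informatica* 30 (1993), 397–403.
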